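# Thermal stabilization of a trapped vortex: existence in the Popov theory and its loss for a mobile non-condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

A vortex in a non-rotating harmonic trap is known numerically to acquire a positive excitation spectrum in the Popov approximation. We prove that such self-consistent solutions exist, without an energy cutoff, for every winding number once the chemical potential is large enough. In the dilute limit the proof covers all temperatures $0<T\le T_c$. There the lowest energy is of order $k_BT/N_0$, where $N_0$ is the condensate number, so it never crosses zero on cooling. A positive spectrum nevertheless does not imply metastability: the singly quantized solution lowers its free energy when the non-condensate is allowed to move rigidly. In the semiclassical Hartree-Fock theory we prove instability for every winding number, coupling and temperature in any radially nondecreasing trap. This gives a temperature-independent lower bound on the height of a stabilizing laser beam.

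## I. Introduction

The persistence of circulation in a vessel at rest is a basic test of superfluidity. For a harmonically trapped Bose-Einstein condensate, the Bogoliubov approximation gives a vortex a mode of negative energy, through which it can leave the cloud [1].

Isoshima and Machida [2] found numerically that this lowest core localized state (LCLS) has positive energy in the self-consistent Popov approximation, because the atoms occupying it pin the vortex. Their calculation was for a single quantum and $T\ge200$ nK, and they left the low-temperature limit open. They also stabilized the vortex by a Gaussian beam, an effect studied further by numerical methods in Ref. [3].

Virtanen, Simula and Salomaa [4] continued the single-quantum calculation to 1 nK and saw the LCLS energy approach zero from above. Virtanen and Salomaa [5] derived a lower bound on the quasiparticle energies. With a Thomas-Fermi estimate and a heuristic estimate of the mode localization, it indicates that partial filling of the core lifts the anomalous modes. That argument assumes a self-consistent solution and does not construct one.

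The meaning of the positive spectrum has also been questioned. References [5,6] argued that a real core cloud moves with the vortex and so pins it less effectively. Numerical work showed that the LCLS energy does not determine the precession frequency [7].

The purpose of this paper is to treat both questions by proof. We construct self-consistent solutions with a positive spectrum for all winding numbers, determine their low-temperature behavior, and exhibit variations that lower the free energy once the cloud can move.

Section II sets up the equations. Section III proves existence and the low-temperature law. Section IV treats the mobile non-condensate and the pinning potential. Section V gives the conclusions and their limits.

## II. Formulation

### A. Mean Field Equations

We put $\hbar=m=\omega=k_B=1$. The gas occupies the whole $xy$ plane and is periodic in $z$ with period $L$. Let $V=r^2/2$ and $K=-\frac12\nabla^2+V\ge1$. For coupling $g>0$ the Popov equations [2,8] are

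$$(K-\mu+g|\phi|^2+2g\rho)\phi=0,\tag{1}$$

$$H\psi_j=\varepsilon_j\sigma\psi_j,\qquad H=K-\mu+2g\rho+g\begin{pmatrix}2|\phi|^2&-\phi^2\\-\phi^{*2}&2|\phi|^2\end{pmatrix},\tag{2}$$

$$\rho=\sum_j\left[n(\varepsilon_j)|\psi_j|^2+|v_j|^2\right],\qquad n(\varepsilon)=\frac1{e^{\varepsilon/T}-1}.\tag{3}$$

Here $\psi_j=(u_j,v_j)$, $\sigma=\mathrm{diag}(1,-1)$ and $\langle\psi_i,\sigma\psi_j\rangle=\delta_{ij}$. The Goldstone solution $(\phi,\phi^*)$ has zero norm and is omitted from (3).

We call a solution *Popov-stable* if $H\ge0$ and its kernel contains only the Goldstone solution. All $\varepsilon_j$ are then positive, which is the criterion of Refs. [2,4,5].

### B. Vortex Sectors

Let $\phi=f(r)e^{iw\theta}$, with integer $w\ge1$ and $f>0$ for $r>0$. Let $\rho$ be radial and belong to $C_0$, the space of continuous functions vanishing at infinity. Put

$$F=gf^2,\quad y=2g\rho,\quad D=-\tfrac12(\partial_r^2+r^{-1}\partial_r),\quad U=V-\mu+y+F+\frac{w^2}{2r^2}.$$

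Equation (1) reads $(D+U)f=0$, so $D+U\ge0$.

For given $y\ge0$, the function $F$ is the unique minimizer of the radial Gross-Pitaevskii functional, which is strictly convex in $F$. The maximum principle gives $F\le\mu$. Thus $F$ and $H$ are determined by $y$, with no further dependence on $g$.

The operator $H$ splits into sectors $H_{qk}=H_{q0}+k^2/2$, in which

$$u=u(r)e^{i(w-q)\theta+ikz},\qquad v=v(r)e^{-i(w+q)\theta+ikz}.$$

Our $q$ is $-q_\theta$ of Ref. [2]. Reversing $q$ exchanges $u$ and $v$. For real radial functions,

$$\langle\psi,H_{qk}\psi\rangle=\int\left[u(D+U)u+v(D+U)v+b\right]d\mathbf r,$$

$$b=\Big(\frac{q^2}{2r^2}+\frac{k^2}2\Big)(u^2+v^2)-\frac{wq}{r^2}(u^2-v^2)+F(u-v)^2.\tag{4}$$

For $q=0$ or $|q|\ge2w$ we have $b\ge0$. These sectors are strictly positive apart from the Goldstone solution, as is known [9]. Only $0<|q|<2w$ needs attention.

### C. Core Modes and Background

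Fix $\kappa,\nu>0$ with $\eta=1-\kappa-\nu>0$. In Sec. III C we choose numbers $\Lambda_2>\Lambda_1>1$ depending only on $w,\kappa,\nu$. Set

$$r_i=\Lambda_i/\sqrt\mu,\qquad \varepsilon_0=1/(8r_2^2)<\mu.$$

A *core mode* is the lowest mode of a sector with $1\le q<2w$. For $w=1$ these are the Kelvin modes, and the one with $k=0$ is the LCLS. We divide the non-condensate as

$$\rho=\rho_{\rm core}+\rho_b,\qquad \rho_{\rm core}=\sum_{\rm core}N_j|\psi_j|^2,\qquad N_j=[n(\varepsilon_j)-n(\varepsilon_0)]_+,\tag{5}$$

where $x_\pm=\max(\pm x,0)$. The background $\rho_b\ge0$ contains the ordinary thermal cloud and the quantum depletion.

A Popov-stable solution is *admissible* if

$$\max_{r_1\le r\le r_2}F>\nu\mu,\qquad \max\,2g\rho_b\le\kappa\mu.\tag{6}$$

The first condition says that the condensate reaches a fraction $\nu$ of the density $\mu/g$ within a fixed number of healing lengths of the axis.

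Below, $c$ and $C$ denote positive constants that may depend on $w,\kappa,\nu,\mu,L$, but not on $g$, $T$ or the solution.

## III. Popov-Stable Vortex at Finite Temperatures

**Theorem 1.** *For every $w,\kappa,\nu$ there is $\mu_0$ such that, for all $\mu\ge\mu_0$ and $L>0$, the following statements hold with some $c_0>0$.*

*(a) An admissible solution exists for all $g,T>0$ with*

$$g(1+T^{3/2})\le c_0.\tag{7}$$

*(b) Take any continuous path in the quadrant $g,T>0$ starting in region (7). Either an admissible solution exists at its end point, or somewhere on the path there is an admissible solution with $\max 2g\rho_b=\kappa\mu$.*

The dilute limit is $g\to0$ at fixed $\mu$ and $L$, with total atom number $N$ of order $1/g$. In this geometry the ideal-gas transition temperature is $T_c\propto N^{2/5}$, so $gT_c^{3/2}\to0$. Region (7) then contains all of $0<T\le T_c$.

Part (b) goes beyond that limit. The parameter $\kappa$ may be close to 1, and $2g\rho=\mu$ is the density at which a uniform cloud would exclude the condensate.

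Some lower bound on the repulsion is unavoidable. Testing $H\ge0$ with $u$ the ground state of $K$ and $v=0$ gives $2gN/(\pi L)\ge\mu-1$. Equation (1) requires $\mu>w+1$. Hence no Popov-stable vortex exists at any temperature if $gN/L\le\pi w/2$.

The difficulty in Theorem 1 is that (3) is undefined when $H$ has a negative direction and diverges at the boundary of positivity. We first regularize $H$, then bound the regularized solutions, and finally remove the regularization.

### A. Excitation Spectra

Let $\lambda_q$ be the lowest eigenvalue of $H_{q0}$. For $0\le\delta\le1$, define $H^\delta$ by adding

$$\Delta_q=(\delta-\lambda_q)_+$$

to the sectors $(\pm q,k)$ with $1\le q<2w$. Since $H\ge K-\mu$, we have $\Delta_q\le\mu$.

For $\delta>0$ these sectors are strictly positive. Until the end of Sec. III D, all modes and densities are those of $H^\delta$. The core mode has energy

$$\varepsilon=\min_{\langle\psi,\sigma\psi\rangle>0}\frac{\langle\psi,H^\delta_{qk}\psi\rangle}{\langle\psi,\sigma\psi\rangle}\ \ge\ \frac{k^2}{2},\tag{8}$$

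so that $H^\delta_{qk}-\varepsilon\sigma\ge0$.

**Lemma 1.** *Let $1\le q<2w$ and $\varepsilon\ge0$. If $H^\delta_{qk}-\varepsilon\sigma$ is nonnegative and has a zero mode, that mode is simple and can be chosen with $u>v>0$ for $r>0$.*

*Proof.* The off-diagonal element $-F$ is negative. The Perron-Frobenius argument, used for Ginzburg-Landau vortices in Ref. [10], gives simplicity and $u,v>0$.

Let $A\ge0$ be the upper diagonal block of $H^\delta_{qk}-\varepsilon\sigma$. Subtracting the two radial equations gives

$$(A+F)(u-v)=2\left(wq/r^2+\varepsilon\right)v>0 .$$

The maximum principle for the positive operator $A+F$ gives $u>v$. ∎

We need estimates that are uniform on

$$\mathcal Y=\Big\{y\text{ radial and measurable}:\ 0\le y\le3\mu,\ \max_{[r_1,r_2]}F\ge\nu\mu\Big\}.$$

Equation (1) gives $\langle\phi,V\phi\rangle\le\mu\|\phi\|^2$. Hence at least half of $\int F$ lies in $V\le2\mu$, and $F\le\mu$ gives $\int F\le C$. By (1) again, $\sqrt g\,\phi$ is bounded in the domain of $K$, which embeds compactly in $L^2$ and in $C_0$.

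Every sequence in $\mathcal Y$ has a weak-* convergent subsequence. Along it $K^{-1/2}yK^{-1/2}$ converges in norm, and $F$ converges uniformly by uniqueness of the minimizer. The limit therefore lies in $\mathcal Y$, and $H$ converges in the norm-resolvent sense. Consequently an eigenvalue that is positive throughout $\mathcal Y\times\{0\le\delta\le1\}$ is uniformly positive there.

In particular, there is $\alpha>0$ such that

$$H^\delta_{q0}+\alpha\sigma\ge c\qquad(1\le q<2w)\tag{9}$$

uniformly. Otherwise there would be $y_l$, $\delta_l$ and unit vectors with $\langle H^{\delta_l}_{q0}\rangle+\langle\sigma\rangle/l\le1/l^2$. A subsequence would converge to a zero mode with $\langle\sigma\rangle\le0$, contrary to Lemma 1.

Now form an auxiliary operator $\hat H$ from $H^\delta$ by two changes:

- In the sectors $0<|q|<2w$, add $\alpha\,\mathrm{sgn}(q)\,\sigma$.
- In the sector $q=k=0$, add the rank-one form $|\langle M^{-1}\sqrt F,u+v\rangle|^2$, where $M=D+U+2F>0$.

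The second term is positive on the Goldstone solution. It does not affect the other modes of that sector. Indeed, they obey $M(u-v)=\varepsilon(u+v)$ and $(D+U)(u+v)=\varepsilon(u-v)$, so

$$\langle M^{-1}f,u+v\rangle=\varepsilon^{-2}\langle f,(D+U)(u+v)\rangle=0 .$$

Every $\psi_j$ is therefore a mode of $\hat H$, with energy $\hat\varepsilon_j$ equal to $\varepsilon_j$ or $\varepsilon_j\pm\alpha$.

We have $\hat H\ge c$. For large $|q|$ or $|k|$ this follows from $H\ge K-\mu$. For the finitely many other sectors it follows from (4), (9) and compactness. Since $\hat H-K$ is bounded,

$$cK\le\hat H\le CK.\tag{10}$$

It follows that *all non-core modes have $\varepsilon_j\ge c$*. Outside $1\le q<2w$, use $\varepsilon_j\ge\hat\varepsilon_j\ge c$. Inside that range, the min-max principle bounds the second mode energy from below by the second eigenvalue of $H^\delta_{q0}$. That eigenvalue is positive by Lemma 1.

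### B. Density of the Background

The modes are not orthogonal in $L^2$, but they obey a uniform Bessel inequality. The vectors $\hat\varepsilon_j^{-1/2}\hat H^{1/2}\psi_j$ are orthonormal eigenvectors of the compact self-adjoint operator $J=\hat H^{-1/2}\sigma\hat H^{-1/2}$, with eigenvalues $1/\hat\varepsilon_j$. Using (10) and $[K,\sigma]=0$, we obtain, as quadratic forms,

$$\begin{aligned}\sum_j|\psi_j\rangle\langle\psi_j|&\le\hat H^{-1/2}|J|^{-1}\hat H^{-1/2}=\frac2\pi\int_0^\infty(\hat H+t^2\sigma\hat H^{-1}\sigma)^{-1}dt\\&\le\frac2\pi\int_0^\infty\left(cK+t^2(CK)^{-1}\right)^{-1}dt=\sqrt{C/c}.\end{aligned}\tag{11}$$

Mehler's formula gives

$$\|e^{-tK}(\mathbf r,\cdot)\|^2=e^{-2tK}(\mathbf r,\mathbf r)\le\frac{L^{-1}+(4\pi t)^{-1/2}}{2\pi\sinh2t}\le Ct^{-3/2}e^{-t}.$$

Integration over $t$ yields $\|(K+E)^{-1}(\mathbf r,\cdot)\|\le CE^{-1/4}$.

Let $P=H^\delta-K$, which is uniformly bounded. The mode equation implies

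$$\psi_j=(K+E)^{-1}(E+\varepsilon_j\sigma-P)\psi_j,\qquad v_j=-\int_0^\infty e^{-t\varepsilon_j}e^{-tK}(P\psi_j)_2\,dt .$$

Evaluate both identities at $\mathbf r$ and apply (11), using Minkowski's inequality in the second. This gives

$$\sum_{\varepsilon_j\le E}|\psi_j(\mathbf r)|^2\le CE^{3/2}\quad(E\ge1),\qquad \sum_{\varepsilon_j>E}|v_j(\mathbf r)|^2\le\frac C{\sqrt{1+E}}\quad(E\ge0).\tag{12}$$

Every mode enters $\rho_b$ with occupation at most $n(\max(\varepsilon_j,c))$. Summation by parts therefore gives

$$\rho_b\le C+Cn(c)+C\int_1^\infty E^{3/2}|n'(E)|\,dE\le C(1+T^{3/2}),\tag{13}$$

uniformly in $y\in\mathcal Y$ and $\delta$.

For fixed $\delta>0$, the maps $(y,T)\mapsto\rho$ and $(y,T)\mapsto\rho_b$ are continuous and compact into $C_0$ on compact temperature intervals. To see this, note that the high-energy tails are uniformly small by (12). The modes below a given energy are bounded in number by min-max, and bounded in the domain of $K$ by (11) and the mode equation. Their spectral projections vary continuously with $J$.

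### C. Spatial Structure near the Core

The next lemma is the central step. It shows that the core modes cannot displace the condensate beyond a fixed number of healing lengths, whatever their occupations.

**Lemma 2.** *The numbers $\Lambda_1,\Lambda_2,\mu_0$ can be chosen so that the following holds for $\mu\ge\mu_0$. If $y=2g\rho\in\mathcal Y$ and $2g\rho_b\le\kappa\mu$, then*

$$g\rho_{\rm core}\le\mu,\qquad \max_{[r_1,r_2]}F>\nu\mu.$$

*Proof. Step 1: differential inequalities.* Equation (4) always gives $b\ge-(w^2/2r^2)(u^2+v^2)$. Also,

$$wq(u^2-v^2)\le\tfrac14q^2(u^2+v^2)+2w^2(u-v)^2 ,$$

so for $q\ge1$ we have $b\ge(u^2+v^2)/4r^2$ wherever $r^2F\ge2w^2$.

Let $\Psi$ be the finite real vector with components $\sqrt{N_j}\,u_j(r)$ and $\sqrt{N_j}\,v_j(r)$. Put $s=|\Psi|=\sqrt{\rho_{\rm core}}$. Since $|s'|\le|\Psi'|$, we have $sDs\le\Psi\cdot D\Psi$. The mode equations, with $\Delta_q\ge0$ and $\varepsilon_j<\varepsilon_0$, then give

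$$(D+U)s\le\Big(\varepsilon_0+\frac{w^2}{2r^2}\Big)s\quad\text{everywhere},\tag{14}$$

$$(D+U)s\le\Big(\varepsilon_0-\frac1{4r^2}\Big)s\quad\text{where }r^2F\ge2w^2.\tag{15}$$

By (14), $(rs')'>0$ wherever $2gs^2>\mu+\varepsilon_0$. This is impossible near a maximum of $s$, including one on the axis. Hence $gs^2\le\mu$, which is the first claim.

*Step 2: a depleted annulus must be filled.* Suppose that $\max_{[r_1,r_2]}F=\nu\mu$. Require

$$\Lambda_1^2\ge16w^2/\eta,\qquad\Lambda_2\ge2\Lambda_1,\qquad\mu_0^2\ge8\Lambda_2^2/\eta.$$

Then $w^2/2r^2\le\eta\mu/8$ and $V\le\eta\mu/4$ on $[r_1/2,2r_2]$. On $[r_1,r_2]$ it follows that

$$(\sqrt r f)''\le2U\sqrt r f,\qquad U\le2gs^2-\tfrac58\eta\mu.\tag{16}$$

Since $f$ has no zero, Sturm comparison shows that every subinterval of length $\pi/\sqrt{\eta\mu}$ contains a point with $2gs^2\ge\eta\mu/8$.

Each contributing $u_j$ is positive. Its equation gives $(\sqrt r u_j)''\le16\mu\sqrt r u_j$ on $[r_1/2,2r_2]$, because $v_j>0$, $y\le3\mu$, $F\le\mu$, $\Delta_q\le\mu$ and $k^2/2\le\varepsilon_j$.

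A positive function with $Z''\le B^2Z$ on $[r-d,r+d]$ obeys $|Z'(r)/Z(r)|\le B\coth Bd$. Hence $|u_j'/u_j|\le6\sqrt\mu$ on $[r_1,r_2]$. Lemma 1 also gives $s^2/2\le\sum N_ju_j^2\le s^2$. Combining these facts, we find that $\zeta=gs^2/\mu$ satisfies

$$\zeta_0\le\zeta\le1\quad\text{on }[r_1,r_2],\qquad \zeta_0=\frac{\eta}{32}e^{-12\pi/\sqrt\eta}.\tag{17}$$

*Step 3: a long filled annulus is impossible.* Put $h=f/s>0$ and $d\tau=dr/(r\zeta)$. Together with $(D+U)f=0$, an inequality $(D+U)s\le\gamma s$ implies $(rs^2h')'\le2r\gamma s^2h$. Equivalently, $h_{\tau\tau}\le2r^2\gamma\zeta^2h$.

Since $2r^2\varepsilon_0\le1/4$ on $[r_1,r_2]$, Eqs. (14) and (15) become

$$h_{\tau\tau}\le4w^2h,\qquad\text{and}\qquad h_{\tau\tau}\le-\tfrac14\zeta_0^2h\ \text{ where }r^2F\ge2w^2.\tag{18}$$

Choose $\ell=\ln(\Lambda_2/\Lambda_1)=7\pi/\zeta_0$. The $\tau$ interval then has length between $\ell$ and $\ell/\zeta_0$.

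At a point where $F=\nu\mu$ we have $h^2=F/(\mu\zeta)\ge\nu$. Between that point and either end, compare $h$ with the hyperbolic sine vanishing at that end. By the first inequality in (18), on the middle third of the $\tau$ interval,

$$h\ge h_0=\sqrt\nu\,\frac{\sinh(2w\ell/3)}{\sinh(2w\ell/\zeta_0)}.$$

Neither $\zeta_0$ nor $h_0$ depends on $\Lambda_1$, so we may require $\Lambda_1^2\zeta_0h_0^2\ge2w^2$. Then $r^2F\ge2w^2$ throughout the middle third, whose length exceeds $2\pi/\zeta_0$. The second inequality in (18) forces $h$ to vanish there, a contradiction. ∎

### D. Vortex Stabilization at Finite $T$

We use the homotopy invariance of the Leray-Schauder fixed-point index [11]. Let $\mathcal X$ be a closed convex subset of a Banach space, and let $O$ be bounded and relatively open in $[0,1]\times\mathcal X$. Suppose that $\Phi:\bar O\to\mathcal X$ is continuous and compact, with $\Phi(t,y)\ne y$ on the relative boundary of $O$. Then the index of $\Phi(t,\cdot)$ on the slice $O_t$ is independent of $t$. A constant map with value in the slice has index 1, and a nonzero index implies a fixed point.

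*Proof of Theorem 1.* Precede the given path by a segment at constant $T$ starting from $g=0$. For part (a), use this segment alone. Call the resulting path $(g_t,T_t)$.

Let $\mathcal X$ be the cone of nonnegative radial functions in $C_0$. Put $\Phi(t,y)=2g_t\rho[y,T_t]$, and define $O$ by

$$\|y\|_\infty<3\mu,\qquad\max_{[r_1,r_2]}F>\nu\mu,\qquad\|2g_t\rho_b\|_\infty<\kappa\mu.$$

At $t=0$ the map is identically zero. The point $y=0$ lies in $O_0$: a positive profile exists because $\mu>w+1$, and (16) with $s=0$ rules out $F\le\nu\mu$ on $[r_1,r_2]$. The initial index is thus 1.

Lemma 2 excludes fixed points at which either of the first two inequalities becomes an equality. In region (7), with $c_0$ small, Eq. (13) excludes equality in the third. Hence there is a fixed point at the end of the path, or one with $\max2g\rho_b=\kappa\mu$ outside region (7).

It remains to show that the shifts vanish. A core mode with $\varepsilon_j\le\varepsilon_0$ has $\|\psi_j\|\ge1$ and $\langle\psi_j,V\psi_j\rangle\le2\mu\|\psi_j\|^2$. At least half its weight therefore lies in $V\le4\mu$. Integrating $g\rho_{\rm core}\le\mu$ over that region gives

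$$N_j\le C/g.\tag{19}$$

Suppose that $\lambda_q\le\delta$ for some $1\le q<2w$. Then $H^\delta_{q0}$ has lowest eigenvalue $\delta$. For small $\delta$, its normalized ground state has $\langle\sigma\rangle\ge c$ by (9). Equation (8) gives $\varepsilon_j\le C\delta$, and so

$$N_j\ge n(C\delta)-n(\varepsilon_0).$$

This contradicts (19) for sufficiently small $\delta$. The choice of $\delta$ is uniform on the original path, where $g$ and $T$ are bounded away from zero.

Thus $\lambda_q>\delta$ for all $1\le q<2w$, and $H^\delta=H$. The fixed point is an admissible solution of the unmodified equations (1)–(3). ∎

### E. Low-Temperature Limit

**Theorem 2.** *After decreasing $c_0$ if necessary, every admissible solution in region (7) satisfies*

$$\frac cg\le\max_jN_j\le\frac Cg,\qquad c\,gT\le\varepsilon_{\min}\le C\,gT.\tag{20}$$

*For $g\le c_0$ there is no admissible solution at $T=0$ with all Bose occupations set to zero.*

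*Proof.* For $y=0$ the operator $H_{10}$ has a negative eigenvalue. This is the Gross-Pitaevskii case of Theorem 4, which is proved independently below. By continuity, every admissible solution has $\|y\|_\infty\ge2c_1$ for some fixed $c_1>0$.

Step 1 of Lemma 2 uses only the mode equations, so it places every admissible solution in $\mathcal Y$. By (13), we can choose $c_0$ so that $2g\rho_b\le c_1$. Hence $\max2g\rho_{\rm core}\ge c_1$, which is impossible with zero occupations. For $T>0$, this bound together with (12) and (19) gives the first part of (20).

The lowest core mode has occupation $n=\max_jN_j+n(\varepsilon_0)$, and $n(\varepsilon_0)\le T/\varepsilon_0\le C/g$. Its energy $T\ln(1+1/n)$ therefore lies between $cgT$ and $CgT$. For small $c_0$ this is below the gap of all non-core modes. ∎

The condensate number $N_0=g^{-1}\int F$ also lies between $c/g$ and $C/g$. Thus $\varepsilon_{\min}$ is of order $T/N_0$, and the core modes retain a population comparable to $N_0$ as $T\to0$ at fixed $\mu$. In this regime the quantum depletion alone cannot stabilize the vortex, a possibility left open in Ref. [2].

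## IV. Mobile Non-condensate and Pinning Potential

Equation (1) and the operator $H$ arise from the first and second variations with respect to $\phi$ of

$$\mathcal F=\int\Big[\tfrac12|\nabla\phi|^2+(V-\mu)(|\phi|^2+\rho)+\tfrac g2|\phi|^4+2g|\phi|^2\rho\Big]d\mathbf r+\mathcal F_{\rm nc}.\tag{21}$$

Here $\mathcal F_{\rm nc}$ is the internal free energy of the non-condensate. Popov stability therefore tests $\mathcal F$ with the cloud held fixed. We now release the cloud.

The variations below conserve the atom number at first order. A second-order rescaling of $\phi$ restores it exactly and, by (1), leaves the second variation unchanged. The instabilities therefore also hold at fixed $N$.

### A. Rigid Displacement of the Cloud

In this subsection we use only that $\mathcal F_{\rm nc}$ depends on the state of the cloud alone and is invariant under translations.

**Theorem 3.** *Let $w=1$. Every admissible solution in region (7) with condensate fraction $N_0/N>CgT$ has a negative second variation of $\mathcal F$ under a change of $\phi$ combined with a rigid displacement of the cloud.*

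In region (7) we have $gT\le c_0^{2/3}g^{1/3}$. In the dilute limit the theorem thus covers every fixed nonzero condensate fraction.

*Proof.* Let $(u,v)$ be the LCLS, with energy $\varepsilon$. First replace $\phi$ by $\phi+\beta[u(r)-v(r)e^{2i\theta}]$, with $\beta$ real. This costs $\varepsilon\beta^2$ at second order. It changes the density by $2\beta f(u-v)\cos\theta$ and creates a dipole moment $\beta d$ along $x$, where

$$d=\int rf(u-v)\,d\mathbf r>0$$

by Lemma 1.

Next translate both condensate and cloud by $X$ along $x$. Only the trap energy changes. To second order, the total change is

$$\delta\mathcal F=\varepsilon\beta^2+d\beta X+\tfrac12NX^2 .$$

At $X=-d\beta/N$ this equals

$$\delta\mathcal F=\Big(\varepsilon-\frac{d^2}{2N}\Big)\beta^2.\tag{22}$$

The quantity $\sqrt g\,d=\int r\sqrt F(u-v)\,d\mathbf r$ is bounded below uniformly. Otherwise the compactness established in Secs. III A and III B would give a normalized limiting mode with $u=v$, contrary to Lemma 1. Thus $d^2\ge cN_0$, whereas $\varepsilon\le CgT$ by Theorem 2. Equation (22) is negative under the stated condition. ∎

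For any singly quantized Popov-stable vortex, Eq. (22) shows that metastability requires $\varepsilon\ge d^2/2N$, and not merely $\varepsilon>0$. Equivalently, the LCLS must not contribute more than the exact static dipole polarizability fixed by Kohn's theorem [12].

### B. Dense Cloud and Pinning Potential

For arbitrary $g$ and $T$ we turn to the semiclassical Hartree-Fock theory [13], in which

$$\mathcal F_{\rm nc}=\int[g\rho^2+e_T(\rho)]\,d\mathbf r .$$

Here $e_T$ is the convex free energy density of the uniform ideal Bose gas. Pointwise minimization gives $\rho=R(\mu-V-2g|\phi|^2)$, where $R$ is the inverse of $\rho\mapsto2g\rho+e_T'(\rho)$. The function $R$ is $C^1$, and convexity gives $0\le2gR'\le1$. Setting $R=0$ gives the Gross-Pitaevskii theory.

**Theorem 4.** *Let $V(r)$ be a smooth confining potential of polynomial growth with $V'\ge0$. In either of these theories, every stationary vortex $f(r)e^{iw\theta}$ with $f>0$ has a negative second variation of $\mathcal F$. This holds for all $w\ge1$, $g$, $\mu$ and $T$.*

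*Proof.* After eliminating $\rho$, the condensate equation is

$$\Big[D+\frac{w^2}{2r^2}+G(f^2,r)\Big]f=0,\qquad G(n_c,r)=V-\mu+gn_c+2gR(\mu-V-2gn_c).$$

Write $G_n$ and $G_r$ for the partial derivatives. Then $G_r=(1-2gR')V'\ge0$. No sign is needed for $G_n$.

For $\delta\phi=e^{iw\theta}[a(r)\cos\theta-ip(r)\sin\theta]$, the second-order change is

$$\delta\mathcal F=\pi L\int_0^\infty\Big[pL_pp+aL_aa-\frac{2w}{r^2}pa\Big]r\,dr,\tag{23}$$

understood as a quadratic form, with

$$L_p=D+\frac{w^2+1}{2r^2}+G,\qquad L_a=L_p+2f^2G_n .$$

The condensate equation and its derivative give

$$L_p\frac{wf}r=\frac w{r^2}f',\qquad L_af'=\frac{w^2f}{r^3}-G_rf.\tag{24}$$

A plain translation has $p=wf/r$ and $a=f'$, and raises the energy in a harmonic trap [14]. We instead translate the phase and only the rising part of the amplitude:

$$p=wf/r,\qquad a=(f')_+ .$$

The form of $L_a$ has no cross term between $(f')_+$ and $(f')_-$, so $\int aL_aa\,r\,dr=\int aL_af'\,r\,dr$.

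The boundary terms vanish, because $f$ decays rapidly at infinity and $f\propto r^w$ near the axis. For $w=1$ the $1/r^2$ terms combine into the integrable expression $(p-a)^2/r^2$. Inserting (24) into (23) gives

$$\delta\mathcal F=-\pi L\int_0^\infty\Big[\frac{w^2}{r^3}f\,(f')_-+G_r\,f\,(f')_+\Big]r\,dr.\tag{25}$$

Both terms in the bracket are nonnegative. The first is not identically zero, since $f$ must decrease somewhere. Hence $\delta\mathcal F<0$. ∎

Now add the beam $V_0e^{-r^2/2r_0^2}$ of Ref. [2] to the harmonic trap. The total potential is nondecreasing exactly when $V_0\le r_0^2$. Restoring units, metastability therefore requires

$$V_0>m\omega^2r_0^2\tag{26}$$

at every temperature, coupling and winding number. For the sodium parameters of Ref. [2] with $r_0=1\,\mu$m, the bound is about $0.45\,\hbar\omega$. The stabilizing beams used there, of heights $5\hbar\omega$ and $50\hbar\omega$, satisfy it.

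## V. Conclusion and Discussions

We have established the following properties of a vortex in a non-rotating trap.

1. For every winding number and sufficiently large $\mu$, the Popov equations have solutions with a positive spectrum. They exist throughout region (7) and persist at least until the background density reaches $\kappa\mu/2g$.
2. In region (7) the lowest energy is of order $k_BT/N_0$. The stabilization comes from a macroscopic occupation of core modes, which survives as $T\to0$.
3. In the dilute limit the singly quantized solutions are unstable once the cloud can move rigidly. This proves, in that limit, the objection raised in Refs. [5,6].
4. In the semiclassical Hartree-Fock theory, no temperature makes an axisymmetric vortex metastable in a nondecreasing trap. A Gaussian beam must satisfy (26).

These are statements about the specified mean-field theories. The threshold $\mu_0$ produced by the proof is very large and $c_0$ is not explicit, so we do not claim that Theorems 1–3 cover the particular parameters of Ref. [2]. We have not proved uniqueness of the Popov solution, and (26) is only a necessary condition. Theorems 3 and 4 also leave open the case of a dense non-condensate whose response is treated fully quantum mechanically.

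## References

[1] R. J. Dodd, K. Burnett, M. Edwards, and C. W. Clark, Phys. Rev. A **56**, 587 (1997); T. Isoshima and K. Machida, J. Phys. Soc. Jpn. **66**, 3502 (1997); D. S. Rokhsar, Phys. Rev. Lett. **79**, 2164 (1997).

[2] T. Isoshima and K. Machida, Phys. Rev. A **59**, 2203 (1999), cond-mat/9807250.

[3] T. P. Simula, S. M. M. Virtanen, and M. M. Salomaa, cond-mat/0109272; K. J. H. Law *et al.*, arXiv:1402.6007.

[4] S. M. M. Virtanen, T. P. Simula, and M. M. Salomaa, Phys. Rev. Lett. **86**, 2704 (2001), cond-mat/0102035.

[5] S. M. M. Virtanen and M. M. Salomaa, cond-mat/0203257.

[6] A. L. Fetter and A. A. Svidzinsky, J. Phys.: Condens. Matter **13**, R135 (2001).

[7] T. Isoshima, J. Huhtamäki, and M. M. Salomaa, cond-mat/0310651; B. G. Wild and D. A. W. Hutchinson, arXiv:0910.2074.

[8] A. Griffin, Phys. Rev. B **53**, 9341 (1996).

[9] See, for example, V. S. Shchesnovich and R. A. Kraenkel, cond-mat/0306725.

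[10] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); Yu. N. Ovchinnikov and I. M. Sigal, CRM Proc. Lecture Notes **12**, 199 (1997).

[11] H. Amann, SIAM Rev. **18**, 620 (1976), Sec. 11.

[12] W. Kohn, Phys. Rev. **123**, 1242 (1961); J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[13] V. V. Goldman, I. F. Silvera, and A. J. Leggett, Phys. Rev. B **24**, 2870 (1981); D. A. Huse and E. D. Siggia, J. Low Temp. Phys. **46**, 137 (1982).

[14] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002), math-ph/0110010.
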